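\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RM}{\operatorname{MR}}
\newcommand{\RU}{\operatorname{U}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\tr}{\operatorname{tr.deg}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}

\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Pb}[Thm]{Question}

\begin{document}
\title[Categorical Theories and Strongly Minimal Sets]{Uncountably Categorical
Theories which no Strongly Minimal Set Interprets}
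\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq1$ we construct an almost strongly minimal theory in a countable
language which is interpretable neither in a theory of Morley rank at most $n$
nor in a group of finite Morley rank. It is a finite cover of an algebraically
closed field of positive characteristic. In particular, an uncountably
categorical theory need not be interpretable in a strongly minimal one. Hasson
had shown that such an interpretation exists under the definable multiplicity
property.

We also construct an uncountably categorical group which is not interpretable in
any almost strongly minimal theory.
\end{abstract}

\maketitle

\section{Introduction}
Since the work of Baldwin and Lachlan, strongly minimal sets have been the
building blocks of uncountably categorical structures. Hrushovski's amalgamation
method showed how much a single block may contain. It gave a strongly minimal set
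with a new geometry \cite{Hr93}, and it allows one to \emph{fuse} any two countable
strongly minimal theories with the \emph{definable multiplicity property} (DMP),
i.e.\ in which Morley rank and degree are definable in families \cite{Hr92}.

Hasson \cite{Ha07} carried this much further (see also Ziegler \cite{Zi08}):
every countable theory of finite additive Morley rank with the DMP is
interpretable in a strongly minimal theory. For such theories, the rank can thus
always be brought down to $1$ by adding structure and changing the universe.
The hypothesis holds in the familiar examples. Hils \cite{Hi12} verified it for
the bad fields of \cite{BHMW09} and for other collapsed amalgams, in order to
axiomatise their generic automorphisms. For uncountably categorical theories and
for groups of finite Morley rank, the DMP is in fact equivalent to the
axiomatisability of the generic automorphism \cite[Corollary 4.11]{BGH14}.

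This leaves the question whether \emph{every} uncountably categorical theory is
interpretable in a strongly minimal one, and the same question for groups of
finite Morley rank. We refer to \cite{Ha07,Ha08} for this circle of problems. The
evident obstructions are the finite cover property and unbounded Morley degrees
in a definable family, and neither occurs in an almost strongly minimal theory.
Hasson constructed an almost strongly minimal structure with no rank preserving
expansion having the DMP, and asked whether it is interpretable in a strongly
minimal set. Smart \cite{Sm} showed that it is.

We answer both questions in the negative. Moreover, no other bound on the rank
can take the place of $1$. Our results are the following.
\begin{itemize}
\item \emph{For every prime $p$ and every $n\geq1$, there is a finite cover $T_n$
of $\ACF_p$, almost strongly minimal and in a countable language, which is not
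interpretable in any theory of Morley rank at most $n$}
(Theorem \ref{T:Rank}), \emph{nor in any group of finite Morley rank}
(Theorem \ref{T:NoGroup}).
\item \emph{For every prime $p$, there is an uncountably categorical abelian group
of exponent $p$, in a countable language, which is not interpretable in any
almost strongly minimal theory} (Theorem \ref{T:Group}).
\end{itemize}
Interpretations are meant in the widest sense: they may use quotients and any
number of parameters, induce new structure, and change ranks and degrees. As
usual, groups and fields may carry additional structure.

The difficulty is that nothing is known about the interpreting theory, so one
needs a feature which no expansion of finite rank can remove. We show that the
automorphisms of a cover over its base field can be such a feature. The covers we
use behave in prescribed ways over various dense sets of parameters. This device
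comes from the examples without the DMP in \cite{Hr92,Ha07,HH07}. If our covers
were internal to the field, then the finite sets cut out by a pencil of
hyperplanes would satisfy a form of Abel's theorem, and they would do so for too
many functions at once.

\smallskip

The plan is as follows. Section \ref{S:Fields} collects what we need about a field
definable in a theory of finite Morley rank. The obstruction to internality is
proved in Section \ref{S:Abel} (Proposition \ref{P:Abel}). In Section
\ref{S:Covers}, we place it inside a cover with simple structure group, and show
that the generic fibre of this cover cannot be defined from the field and elements
of small rank. This gives the results on $T_n$. Section \ref{S:Groups} contains
the construction of the group, which rests on a superposition property of
Hrushovski's fusion.

\section{Fields in theories of finite Morley rank}\label{S:Fields}

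Let $T'$ be a complete theory of finite Morley rank, and let $\CC$ be a monster
model, with imaginaries included. Recall that if the basic sorts have finite
Morley rank, then so does every definable set \cite{Er75}. Lascar rank $\RU$ is
then finite, additive and bounded by Morley rank $\RM$. ``Definable'' means
definable with parameters.

Let $K$ be an infinite field of characteristic $p>0$, definable over a small model
$M$, and put $r=\RM(K)$. The letters $B,C$ denote small sets containing $M$. We
write $BK$ for the union of $B$ with the set of \emph{all} points of $K$ in $\CC$.
A definable subset of $K^m$, or a type in $K^m$, is \emph{generic} if it has rank
$mr$. Given a map $Y\to K^m$, the preimage of the set of points with initial
coordinates $\ov u$ is denoted by $Y_{\ov u}$.

\subsection{Known results}
For the first two items below, see \cite{La85} and \cite[Chapters 2 and 3]{Po87}.
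The third combines the stable embeddedness of $K$ with Wagner's theorem that
fields of finite Morley rank eliminate imaginaries \cite{Wa01}.

\begin{Fact}\label{F:Field}
\begin{enumerate}
\item The field $K$ is algebraically closed and has no proper infinite definable
subring. Every $K^m$ has Morley degree $1$.
\item On tuples from $K$ one has $\RM=\RU$, so $\RM$ is additive. Morley rank is
definable in families of subsets of $K^m$.
\item The canonical parameter of any definable subset of $K^m$ is interdefinable
over $M$ with a finite tuple from $K$.
\end{enumerate}
\end{Fact}

We call a tuple as in (3) a \emph{code} for the set. The next fact is a standard
consequence of stability (see the appendix of \cite{CH99}).

\begin{Fact}\label{F:Aut}
Let $\Sigma$ be a finite union of sets which are type-definable over $B$, and let
$a\in\CC$. The realisations of $\tp(a/B\Sigma)$ form a single orbit under
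$\Aut(\CC/B\Sigma)$, and this orbit is type-definable over a small subset of
$B\Sigma$. In particular, if $\Aut(\CC/B\Sigma)$ fixes $a$, then
$a\in\dcl(B\Sigma)$.
\end{Fact}

\subsection{Two lemmas on genericity}
The first lemma says that infinite subfields are dense, whatever the structure on
$K$. It is essentially known (cf.\ \cite{Wa01}).

\begin{Lem}\label{L:Dense}
Let $I$ be an additive coset of an infinite subfield $k_0$ of $K$. Then $I$ meets
every generic definable subset of $K$. If $W\subseteq K^{1+m}$ is generic and
definable, then $W_u$ is generic in $K^m$ for some $u\in I$.
\end{Lem}

\begin{proof}
Let $Y\supseteq k_0$ be a definable subset of $K$ of least rank and degree. For the
first assertion, it suffices to show that $Y$ is generic. The set
$$A=\{a\in K\mid \RM(Y\mathbin{\triangle}(Y+a))<\RM(Y)\}$$
is a definable additive subgroup. If $a\in k_0$, then $Y\cap(Y+a)\supseteq k_0$,
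so $a\in A$ by minimality. If $a\in A$ and $y\in Y$ are independent and of maximal
rank, then $y-a\in Y$. Hence $\RM(A)\leq\RM(Y)$.

Let $A_0\subseteq A$ be the smallest definable additive subgroup containing $k_0$.
The definable ring $\{c\in K\mid cA_0\subseteq A_0\}$ contains $k_0$, so it equals
$K$. Thus $A_0=K$, and $Y$ is generic.

The second assertion follows, since the set of $u$ for which $W_u$ is generic is
itself definable and generic.
\end{proof}

\begin{Lem}\label{L:Linear}
Let $\ov y\in K^m$ with $\RM(\ov y/B)=r$, let $\ov b\in K^m$ be generic over
$B\ov y$, and put $t=\ov b\cdot\ov y=\sum_i b_iy_i$. Then $\ov y\in\acl(B\ov bt)$,
and $t$ is generic over $B\ov b$.
\end{Lem}

\begin{proof}
Suppose $e=\RM(\ov y/B\ov bt)>0$. Let $\ov y'$ be an independent conjugate of
$\ov y$ over $B\ov bt$. Then $\RM(\ov b\,\ov y\,\ov y'/B)=mr+r+e$. On the other
hand, $\ov y'\neq\ov y$ and $\ov b\cdot(\ov y-\ov y')=0$, so this rank is at most
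$2r+(m-1)r$. This contradiction shows that $e=0$. Consequently
$\RM(t/B\ov b)\geq\RM(\ov y/B\ov b)=r$.
\end{proof}

\section{An obstruction to internality}\label{S:Abel}

We keep the setting of Section \ref{S:Fields}. From now on, $k=\F_p^{alg}$ and
$k_0=\bigcup_i\F_{p^{2^i}}$. A \emph{block} is an additive coset of $k_0$ in $k$.
There are infinitely many blocks, and Lemma \ref{L:Dense} applies to each of them.

For $v\in k$ we define an extension $0\to\F_p\to E_v\to K\to0$ of additive groups.
If $v\in k_0$, it is the split extension $E_v=K\times\F_p$. If $v\notin k_0$, it is
the Artin--Schreier extension, where $E_v=K$ and the projection is
$y\mapsto y^p-y$.

\begin{Defi}\label{D:Abel}
An \emph{Abel system} over $K$ is a pair $(G,X)$ with the following properties.
\begin{enumerate}
\item[(A1)] $G=(G_v)_{v\in K}$ is a definable family of abelian groups of exponent
$p$, with uniformly definable exact sequences
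$$0\longrightarrow\F_p\longrightarrow G_v\overset{\pi}{\longrightarrow}K
\longrightarrow0.$$
For $v\in k$, this extension is definably isomorphic to $E_v$. We write $G_{v,x}$
for the fibre of $G_v$ over $x$.
\item[(A2)] $X\to K^3$ is a definable surjection with finite fibres.
\item[(A3)] For every polynomial $f\in k[x]$ there is a block $I$ such that for
each $u\in I$ there is a definable map $\alpha_u:X_u\to G$ satisfying
$\alpha_u(X_{u,v,x})\subseteq G_{v,f(x)}$ for all $v,x\in K$.
\end{enumerate}
\end{Defi}

The isomorphisms in (A1) are not required to be uniform in $v$, nor the maps in
(A3) to be uniform in $u$. Fix an Abel system defined over $M$. We first show that
the line does not dominate the groups $G_v$ uniformly. In this respect they behave
like elliptic curves.

\begin{Lem}\label{L:NoLine}
Let $\tau_v:K\to G_v$, $v\in K$, be a definable family of maps. Then
$V=\{v\mid \pi\tau_v(K)\text{ is generic}\}$ is not generic in $K$.
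\end{Lem}

\begin{proof}
Let $V'$ be the set of $v\in V$ such that $\{x\mid G_{v,x}\subseteq\tau_v(K)\}$ is
generic. Both $V$ and $V'$ are definable.

If $v\in V'\cap k_0$, then $G_v\cong K\times\F_p$, and the sets
$\tau_v^{-1}(K\times\{i\})$, $i\in\F_p$, are disjoint and generic in $K$. This is
impossible, so $V'$ misses $k_0$.

If $v\in V\cap(k\setminus k_0)$, then $\tau_v(K)$ has rank $r$, and $G_v\cong K$ has
rank $r$ and degree $1$. So $G_v\setminus\tau_v(K)$ has rank less than $r$, whence
$v\in V'$. Thus $V\setminus V'$ misses $k\setminus k_0$.

By Lemma \ref{L:Dense}, neither $V'$ nor $V\setminus V'$ is generic.
\end{proof}

\begin{Prop}\label{P:Abel}
If $w\in K^3$ is generic over $B$, then no point of $X_w$ lies in $\dcl(BK)$.
\end{Prop}

\begin{proof}
Write $w=(u,v,x)$, and suppose that $z\in X_w\cap\dcl(BK)$. We denote by
$\xi:X\to K$ the third coordinate of the projection to $K^3$.

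\smallskip
(i) We construct a pencil of finite subsets of $X_{u,v}$. There is a $B$-definable
partial function on a power of $K$ which takes the value $z$. Let $\ov y\in K^m$ be
a code for the preimage of $z$. Then $\ov y$ and $z$ are interdefinable over $B$,
so $\RM(\ov y/Buv)=r$. Choose $\ov b\in K^m$ generic over $B\ov y$, and put
$C=B\ov b$ and $t=\ov b\cdot\ov y$. The point $w$ is generic over $C$. By Lemma
\ref{L:Linear}, so is $(u,v,t)$, and $z\in\acl(Cuvt)$.

Let $z=z_1,\ldots,z_d$ be the conjugates of $z$ over $Cuvt$, and put
$x_i=\xi(z_i)$. We claim that the $x_i$ are distinct. Otherwise, after conjugating,
we find $i\neq1$ with $z_i\in X_w$. The corresponding conjugate $\ov y'$ of $\ov y$
differs from $\ov y$, lies in $\acl(Bw)=\acl(B\ov y)$, and satisfies
$\ov b\cdot(\ov y-\ov y')=0$. This contradicts the genericity of $\ov b$.

Using a formula isolating $\tp(z/Cuvt)$, choose a $C$-definable family of sets
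$Z(u',v',t')\subseteq X_{u',v'}$, each with at most $d$ elements, such that
$Z(u,v,t)=\{z_1,\ldots,z_d\}$.

\smallskip
(ii) We sum polynomials over the pencil. For $\ov a\in K^{2d}$ let $f_{\ov a}$ be
the polynomial with coefficients $a_0,\ldots,a_{2d-1}$, and put
$$h_{\ov a,u',v'}(t')=\sum_{z'\in Z(u',v',t')}f_{\ov a}(\xi(z')).$$
We show that the $C$-definable set
$$W=\{(\ov a,u',v')\in K^{2d+2}\mid h_{\ov a,u',v'}(K)\text{ is generic in }K\}$$
is generic.

Consider the power sums $s_j=\sum_i x_i^j$, $0\leq j<2d$. They determine
$\{x_1,\ldots,x_d\}$ among the $d$-element subsets of $K$. Indeed, if two such sets
have the same power sums, the difference of their characteristic functions is
supported on at most $2d$ points and is orthogonal to all monomials of degree less
than $2d$. It therefore vanishes, by the Vandermonde determinant. So
$x\in\acl(C\ov s)$. As $\ov s\in\dcl(Cuvt)$, we get $\RM(\ov s/Cuv)=r$.

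Take $\ov a$ generic over $Cuvt$. By Lemma \ref{L:Linear}, the element
$h_{\ov a,u,v}(t)=\ov a\cdot\ov s$ is generic over $C\ov auv$. Hence $W$ contains
the $C$-generic point $(\ov a,u,v)$.

\smallskip
(iii) We specialise, first the polynomial and then $u$. Applying Lemma
\ref{L:Dense} repeatedly, we find $\ov a'\in k^{2d}$ such that $W_{\ov a'}$ is
generic in $K^2$. Let $I$ be the block given by (A3) for $f_{\ov a'}$. Applying the
lemma once more, we find $u'\in I$ such that $W_{\ov a',u'}$ is generic in $K$. Now
$$\tau_{v'}(t')=\sum_{z'\in Z(u',v',t')}\alpha_{u'}(z')\in G_{v'}$$
is a definable family of maps with $\pi\tau_{v'}=h_{\ov a',u',v'}$. So
$\pi\tau_{v'}(K)$ is generic for all $v'\in W_{\ov a',u'}$, contradicting Lemma
\ref{L:NoLine}.
\end{proof}

\section{Finite covers of algebraically closed fields}\label{S:Covers}

If $S$ is a group, an \emph{$S$-torsor over $Y$} is a set with a free right action
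of $S$, together with a surjection onto $Y$ whose fibres are the orbits.

\subsection{The theories $T_n$}
Fix $n\geq1$, put $N=n+1$, and let $S=\mathrm{PSL}_2(\F_{p^N})$. This is a
non-abelian simple group. We identify its upper unitriangular subgroup with
$\F_p^N$.

The group $S$ acts faithfully on the projective line over $k$, and by L\"uroth's
theorem the quotient is again a projective line. Discard the finitely many fibres
which involve $\infty$ or on which the action is not free, and put a copy of $S$
over each point of the affine line left uncovered. This gives an $S$-torsor
$R\to K$, definable over $k$ in $\ACF_p$, whose total space differs from $K$ by a
finite set.

Choose distinct blocks $I_f$, for $f\in k[x]$. The theory $T_n$ has four sorts
$K,G,X,P$, and a symbol for each of the operations and maps mentioned in the
following axioms.
\begin{enumerate}
\item[(T1)] $K\models\ACF_p$, with constants for the elements of $k$.
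\item[(T2)] $G$ is a family of extensions $0\to\F_p\to G_v\to K\to0$ of abelian
groups of exponent $p$, indexed by $v\in K$. For each $v\in k$ an isomorphism of
extensions $E_v\to G_v$ is given.
\item[(T3)] $X$ is an $\F_p$-torsor over $K^3$. For each $f$ and each $u\in I_f$, the
map $\alpha_u:X_u\to G$ is $\F_p$-equivariant and sends $X_{u,v,x}$ to
$G_{v,f(x)}$.
\item[(T4)] $P$ is an $S$-torsor over $K\times K^{3N}$. For each $c\in k_0$, the map
$\beta_c:X^N\to P_c$ is $\F_p^N$-equivariant and commutes with the projections to
$K^{3N}$. For each $c\in k\setminus k_0$, the map
$\beta_c:R\times K^{3N-1}\to P_c$ is an isomorphism of $S$-torsors over $K^{3N}$.
\end{enumerate}
The language is countable. One may regard $T_n$ as one-sorted by taking the
disjoint union of the sorts.

\begin{Lem}\label{L:Tn}
The theory $T_n$ is consistent, complete and uncountably categorical. The structure
induced on $K$ is that of a pure field with constants. In particular, $T_n$ is
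almost strongly minimal.
\end{Lem}

\begin{proof}
To obtain a model, take $G_v=E_v$ for $v\in k$ and $G_v$ split otherwise, take
trivial torsors, and choose the equivariant maps fibre by fibre.

Consider two models and an isomorphism $\sigma:K\to K'$ of their fields over $k$.
We extend $\sigma$ to the other sorts in turn. For $v\in k$, transport to $G_v$ the
map induced by $\sigma$ on $E_v$. For $v\notin k$, choose any isomorphism
$G_v\to G'_{\sigma v}$ which lifts $\sigma$ and fixes $\F_p$. There is one, since
exact sequences of $\F_p$-vector spaces split.

For $u\in I_f$, the bijections $\alpha_u:X_{u,v,x}\to G_{v,f(x)}$ determine an
equivariant map on $X_u$. For $c\in k_0$, the map $\beta_c$ determines $\sigma$ on
one $\F_p^N$-orbit in each fibre of $P_c$, and this extends uniquely to an
$S$-equivariant map. For $c\in k\setminus k_0$, transport the map induced by
$\sigma$ on $R\times K^{3N-1}$. On all remaining fibres of $X$ and $P$, choose
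arbitrary equivariant bijections lifting $\sigma$. The result is an isomorphism of
models.

So $T_n$ is uncountably categorical, hence complete and $\omega$-stable. As all
automorphisms of $K$ over $k$ extend, the $\emptyset$-definable relations on $K$ are
constructible over $k$. By stability, $K$ is stably embedded. Finally, every
element is algebraic over $K$.
\end{proof}

\subsection{Automorphisms of the generic fibre}
Suppose now that a model of $T_n$ is interpreted in a model $M$ of a theory $T'$ of
finite Morley rank. We work in the monster model $\CC$ of $T'$, with the notation of
Section \ref{S:Fields}. \emph{All types, ranks and closures are taken in $T'$.} By
(T2) and (T3), $(G,X)$ is an Abel system.

Put $m=3N+1$. Fix $w\in K^m$ generic over $M$, and a point $z\in P_w$. The quantity
$$\cd(B)=mr-\RM(w/B)$$
measures the information about $w$ contained in $B$. Since $S$ acts by
$M$-definable maps, any two points in a fibre of $P$ are interdefinable over $M$.

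\begin{Lem}\label{L:Connected}
All points of $P_w$ have the same type over $M$.
\end{Lem}

\begin{proof}
Otherwise some $M$-definable set $Z$ and its complement both meet $P_w$. The set of
$w'\in K^m$ such that they both meet $P_{w'}$ is then generic. By Lemma
\ref{L:Dense}, there is $c\in k\setminus k_0$ such that $P_c\cap Z$ and
$P_c\setminus Z$ both have rank $3Nr$. But $P_c\cong R\times K^{3N-1}$ has rank
$3Nr$ and degree $1$.
\end{proof}

\begin{Lem}\label{L:Cost}
If $z\in\dcl(BK)$, then $\cd(B)\geq N$.
\end{Lem}

\begin{proof}
There are an $M$-definable family of partial maps $h_{\ov d'}:K^l\to P$ and a tuple
$\ov d$ from $B$ such that $z$ is a value of $h_{\ov d}$. Let
$Y(\ov d')\subseteq K^m$ be the projection of the image of $h_{\ov d'}$. Let $\ov b$
be a code for $Y(\ov d)$, and write $Y(\ov d)=Y^*(\ov b)$ for an $M$-definable family
$Y^*$. Put $e=\cd(M\ov b)$. Since $\ov b\in\dcl(B)$, we have $e\leq\cd(B)$, and it
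suffices to show $e\geq N$.

Choose an $M$-definable set $F\ni\ov b$ of rank $\RM(\ov b/M)$ such that, for every
$\ov b'\in F$, the set $Y^*(\ov b')$ is of the form $Y(\ov d')$. By additivity,
$\RM(\ov b/Mw)=\RM(F)-e$. So the $M$-definable set
$$W=\bigl\{w'\in K^m\mid
\RM(\{\ov b'\in F\mid w'\in Y^*(\ov b')\})\geq\RM(F)-e\bigr\}$$
contains $w$ and is generic. By Lemma \ref{L:Dense}, it contains a point
$w'=(c,w_1,\ldots,w_N)$, where $c\in k_0$ and $(w_1,\ldots,w_N)\in(K^3)^N$ is generic
over $M$.

Choose $\ov b'\in F$ with $w'\in Y^*(\ov b')$ and $\RM(\ov b'/Mw')\geq\RM(F)-e$. By
additivity, $\RM(w'/M\ov b')\geq3Nr-e$. Next choose $\ov d'$ with
$Y(\ov d')=Y^*(\ov b')$, independent from $w'$ over $M\ov b'$, and put
$B'=M\ov b'\ov d'$. Then $P_{w'}\subseteq\dcl(B'K)$. As $\beta_c$ is injective,
$X_{w_i}\subseteq\dcl(B'K)$ for every $i$. By Proposition \ref{P:Abel}, no $w_i$ is
generic over $B'$. Therefore
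$$3Nr-e\leq\RM(w'/B')\leq\sum_{i=1}^N\RM(w_i/B')\leq N(3r-1),$$
and $e\geq N$.
\end{proof}

\begin{Prop}\label{P:Full}
If $\cd(B)\leq n$, then $\Aut(\CC/BK)$ is transitive on $P_w$, and the permutation
group it induces there is isomorphic to $S$.
\end{Prop}

\begin{proof}
For $z'\in P_w$ and $C\supseteq M$, put
$$S(C,z')=\{s\in S\mid \tp(z's/CK)=\tp(z'/CK)\}.$$
This is a subgroup of $S$ which decreases as $C$ grows, and it is trivial if and
only if $z'\in\dcl(CK)$. Moreover,
\begin{equation}\label{Eq:Conj}
S(C,z's)=s^{-1}S(C,z')s\quad\text{and}\quad S(\sigma C,\sigma z')=S(C,z')
\end{equation}
for $s\in S$ and $\sigma\in\Aut(\CC/Mw)$. By Lemma \ref{L:Connected} and
\eqref{Eq:Conj}, the subgroup $S(M,z)$ is normal. It is non-trivial by Lemma
\ref{L:Cost}, so $S(M,z)=S$.

Now let $\ov b$ be a code for a $B$-definable subset of $K^m$ of rank $\RM(w/B)$
containing $w$. We may assume that $\ov b$ lies in $B$. Then $w$, and hence $z$, is
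independent from $B$ over $M\ov b$. Since $\ov b$ is a tuple from $K$ and $S(M,z)=S$,
for each $s\in S$ there is $\sigma_s\in\Aut(\CC/M\ov bw)$ with $\sigma_s(zs)=z$. The
set $B_s=\sigma_sB$ is independent from $z$ over $M\ov b$, and by \eqref{Eq:Conj},
$$S(B_s,z)=s^{-1}S(B,z)s.$$
Both properties persist when $B_s$ is replaced by a conjugate over $M\ov bz$. So we
may assume that the sets $B_s$, $s\in S$, are independent over $M\ov bz$. Their union
$B^*$ is then independent from $z$ over $M\ov b$, whence $\cd(B^*)=\cd(B)<N$.

By Lemma \ref{L:Cost}, $S(B^*,z)\neq1$. This group lies in every conjugate of
$S(B,z)$. As $S$ is simple, $S(B,z)=S$, and transitivity follows from Fact
\ref{F:Aut}. Finally, a transitive permutation group commuting with a regular action
of $S$ is isomorphic to $S$.
\end{proof}

\subsection{Non-interpretability}
We keep the same setting. A non-abelian simple quotient of a subdirect product of
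finitely many groups comes from a single factor. This observation is familiar from
the theory of finite covers (see \cite{EMI97} for a survey). Here it allows us to
deal with one type at a time.

\begin{Prop}\label{P:Small}
Let $a_1,\ldots,a_l\in\CC$ with $\RU(a_i/M)\leq n$ for all $i$. Then
$z\notin\dcl(MKa_1\ldots a_l)$.
\end{Prop}

\begin{proof}
Call an integer $\rho\geq0$ \emph{attainable} if there are $B$ and a finite tuple
$\ov a=(a_1,\ldots,a_l)$ such that
$$z\in\dcl(BK\ov a),\qquad \RU(a_i/B)\leq\rho\text{ for all }i,\qquad
\cd(B)+\rho\leq n.$$
If the proposition fails, $n$ is attainable. Let $\rho$ be the least attainable
integer, witnessed by $B$ and $\ov a$. Enlarging $B$ independently from $w$, we may
assume that $B$ is a $|T'|^+$-saturated model. If $\rho=0$, then $z\in\dcl(BK)$,
contrary to Lemma \ref{L:Cost}. So $\rho\geq1$.

Let $\Gamma=\Aut(\CC/BK)$, and let $\Gamma_i$ be the pointwise stabiliser of the orbit
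$\Gamma a_i$. It is normal in $\Gamma$. By Proposition \ref{P:Full}, the group
$\ov\Gamma$ induced by $\Gamma$ on $P_w$ is simple and non-abelian. Suppose that every
$\Gamma_i$ acts non-trivially on $P_w$. Then every $\Gamma_i$ maps onto $\ov\Gamma$,
and so does the iterated commutator
$[\Gamma_1,\ldots,\Gamma_l]\leq\bigcap_i\Gamma_i$. This is absurd, as
$\bigcap_i\Gamma_i$ fixes $z$.

So some $\Gamma_i$ fixes $z$. By Fact \ref{F:Aut}, the orbit $\Gamma a_i$ is
type-definable over a small subset of $BK$, and a second application gives
$z\in\dcl(BK\cup\Gamma a_i)$. Changing $\ov a$, we may thus assume that all $a_j$ lie
in one $\Gamma$-orbit. There are two cases.

\smallskip
\noindent
\emph{Case 1: there is $b\in K\cap\dcl(Ba_1)$ with $b\notin B$.} Put
$e=\RU(b/B)$, so that $1\leq e\leq\rho$. All $a_j$ have the same type over $Bb$, hence
$\RU(a_j/Bb)=\RU(a_1/B)-e\leq\rho-e$. Also $\cd(Bb)\leq\cd(B)+e$. So $\rho-e$ is
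attainable.

\smallskip
\noindent
\emph{Case 2: $K\cap\dcl(Ba_1)\subseteq B$.} By Fact \ref{F:Field}(3), every
$Ba_1$-definable subset of $K^m$ is $B$-definable. So $\tp(a_1/B)$ and $\tp(w/B)$ are
weakly orthogonal. Over a $|T'|^+$-saturated model, this implies that they are
orthogonal (see \cite[Chapter 1]{Pi96}). Let $\ov a'$ be a maximal $B$-independent
subtuple of $\ov a$. It is a Morley sequence in $\tp(a_1/B)$, so
$\cd(B\ov a')=\cd(B)$. By maximality, $\RU(a_j/B\ov a')\leq\rho-1$ for all $j$. So
$\rho-1$ is attainable.

\smallskip
Both cases contradict the minimality of $\rho$.
\end{proof}

\begin{Thm}\label{T:Rank}
The almost strongly minimal theory $T_n$ is not interpretable in any theory all of
whose sorts have Morley rank at most $n$. In particular, $T_1$ is not interpretable
in any strongly minimal theory.
\end{Thm}

\begin{proof}
In such an interpretation, the imaginary $z$ would be definable from finitely many
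elements of the basic sorts, each of Lascar rank at most $n$. This contradicts
Proposition \ref{P:Small}.
\end{proof}

For groups, no bound on the rank is needed.

\begin{Thm}\label{T:NoGroup}
The theory $T_n$ is not interpretable in any group of finite Morley rank.
\end{Thm}

\begin{proof}
Suppose that the universe of $\CC$ is a group $H$. We construct definable normal
subgroups $1=H_0<H_1<\cdots<H_l$ of $H$, with $H/H_l$ finite. If $H/H_{i-1}$ is
infinite, it contains an indecomposable strongly minimal set $D_i$ containing the
identity. By Zilber's Indecomposability Theorem \cite[Chapter 2]{Po87}, the
conjugates of $D_i$ generate an infinite definable normal subgroup $H_i/H_{i-1}$, which
is a product of finitely many conjugates of $D_i^{\pm1}$. The process stops, since the
rank is finite.

Enlarge $M$, before choosing $w$ and $z$, so that it contains all parameters used.
Then $H_i/H_{i-1}\subseteq\dcl(MD_i)$ and $H/H_l\subseteq M$. Hence the group
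$$\Delta=\Aut(\CC/MK\cup D_1\cup\cdots\cup D_l)$$
acts trivially on all factors of a normal series of $H$. It acts faithfully on $H$.
The automorphisms of a group which are trivial on a normal subgroup and on the
corresponding quotient commute with one another. So $\Delta$ is solvable, by induction
on the length of the series.

As $\Delta$ is normal in $\Aut(\CC/MK)$, Proposition \ref{P:Full} shows that it acts
trivially on $P_w$. By Fact \ref{F:Aut}, $z\in\dcl(MK\cup D_1\cup\cdots\cup D_l)$. The
elements of the $D_i$ have rank at most $1\leq n$, contradicting Proposition
\ref{P:Small}.
\end{proof}

\section{An uncountably categorical group}\label{S:Groups}

We now construct a group which no almost strongly minimal theory interprets. In view
of the previous proof, we work with abelian structure groups. To code the resulting
covers of $K^4$ into a group, we express arbitrary functions of several variables
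through additive functions of one variable, in the spirit of Kolmogorov's
superposition theorem.

\subsection{Superpositions in a fusion}
We use Hrushovski's theorem in the following form (see also \cite{BMZ07} and
\cite[Section 6]{Hi12}).

\begin{Fact}[\cite{Hr92}]\label{F:Fusion}
Any two strongly minimal theories with the DMP, in disjoint countable languages, are
contained in a complete strongly minimal theory in the union of the languages such
that
$$\mathrm{d}_1(A)+\mathrm{d}_2(A)\geq|A|$$
for every finite subset $A$ of a model. Here $\mathrm{d}_i$ is the dimension in the
sense of the $i$-th theory.
\end{Fact}

Apply this to $\ACF_p$ and the theory of an infinite set with a permutation $\theta$
all of whose cycles have length $5$. Let $T_{\mathrm{fus}}$ be the resulting theory,
with constants added for $k$. In a model $K$ of $T_{\mathrm{fus}}$, every finite
$\theta$-invariant set $A$ satisfies
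\begin{equation}\label{Eq:Predim}
\tr(A)\geq\tfrac45|A|.
\end{equation}

\begin{Lem}\label{L:Super}
There are $L\geq1$ and $\emptyset$-definable functions $a_i,g_i:K^4\to K$,
$1\leq i\leq L$, with the following property. If $K\models T_{\mathrm{fus}}$, then every
function $\gamma:K^4\to K$, definable or not, can be written as
$$\gamma(w)=\sum_{i=1}^La_i(w)\,\lambda_i(g_i(w))$$
for some additive maps $\lambda_i:K\to K$.
\end{Lem}

\begin{proof}
(i) For $0\leq i<5$ put $e_i(x,y)=\theta^ix+(\theta^iy)^p$. We claim that for every
finite non-empty $E\subseteq K^2$, some $e_i$ takes some value exactly once on $E$.

Suppose not, and let $A$ be the closure under $\theta$ of the set of coordinates of
points of $E$. Every $b\in A$ then occurs as $x$ or $y$ in an equation
$x+y^p=x'+y'^p$ between elements of $A$ with $(x,y)\neq(x',y')$. Necessarily
$x\neq x'$ and $y\neq y'$. Regard the equation as a polynomial equation for $b$ over
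those of the four elements which differ from $b$. It is non-trivial: the coefficient
of $b$ is $1$ if $b=x$, and that of $b^p$ is $1$ if $b=y$. So every element of $A$ is
algebraic, in the field sense, over at most three others.

Build up $A$ by repeatedly adding a missing element together with these others. A
step which adds $j\leq4$ elements raises the transcendence degree by at most $j-1$.
Hence $\tr(A)\leq\frac34|A|$, contradicting \eqref{Eq:Predim}.

It follows that $(x,y)\mapsto(e_i(x,y))_{i<5}$ induces an injective linear map from the
$K$-vector space with basis $K^2$ to the sum of five copies of the space with basis
$K$. Dualising, every function $K^2\to K$ has the form $\sum_{i<5}\chi_i\circ e_i$ with
$\chi_i:K\to K$. Applied with the other variables fixed, this lowers the number of
variables of a function by one. Iterating, we obtain finitely many $\emptyset$-definable
$g'_j:K^4\to K$ such that every function $K^4\to K$ has the form
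$\sum_j\chi_j\circ g'_j$.

\smallskip
(ii) It remains to write an arbitrary function $\chi:K\to K$ as
\begin{equation}\label{Eq:Additive}
\chi(x)=\sum_{i<5}\bigl(\lambda_i(\theta^ix)+\theta^ix\cdot\lambda'_i(\theta^ix)\bigr)
\end{equation}
with $\lambda_i,\lambda'_i$ additive. Consider $K\otimes K=K\otimes_{\F_p}K$ as a
$K$-vector space through the left factor. Its linear forms are the maps
$a\otimes y\mapsto a\lambda(y)$ with $\lambda$ additive. So \eqref{Eq:Additive} will
follow if the vectors
$$(1\otimes\theta^ix,\ \theta^ix\otimes\theta^ix)_{i<5}\in(K\otimes K)^{10},
\qquad x\in K,$$
are linearly independent.

Suppose that they satisfy a linear relation with finite support $E\neq\emptyset$. Fix
$i$. There are then $c_y\in K^\times$, for $y\in\theta^iE$, with
$\sum c_y\otimes y=\sum c_yy\otimes y=0$. Let $F\subseteq K$ be finite, with $\F_p$-span
$\langle F\rangle$, and put $E'=\theta^iE\setminus F$. Let $V$ be the kernel of the
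natural map $\F_p^{E'}\to K/\langle F\rangle$, and $d=\dim V$. Clearly
$\tr(E'/F)\leq|E'|-d$.

The vectors $(c_y)_{y\in E'}$ and $(c_yy)_{y\in E'}$ lie in the kernel of
$K^{E'}\to K\otimes(K/\langle F\rangle)$, which is $K\otimes V$. Their entries are
therefore $\F_p$-linear combinations of $2d$ elements of $K$. Since $y=c_yy/c_y$, we get
$\tr(E'/F)\leq2d$. The two bounds together give $\tr(E'/F)\leq\frac23|E'|$.

Apply this for $i=0,\ldots,4$, with $F=\bigcup_{j<i}\theta^jE$. The set
$A=\bigcup_{i<5}\theta^iE$ then satisfies $\tr(A)\leq\frac23|A|$, again contradicting
\eqref{Eq:Predim}.
\end{proof}

\subsection{The group}
Choose distinct elements $c_1,c_2,\ldots$ of $k$. Choose distinct blocks $I_{j,\mu,f}$,
where $j\geq1$, $f\in k[x]$ and $\mu:\F_{p^j}\to\F_p$ is a non-zero additive map. Let
$L,a_i,g_i$ be as in Lemma \ref{L:Super}. The theory $T_{\mathrm{gp}}$ has sorts
$K$, $G$, $X^{(j)}$ (for $j\geq1$), $Q$ and $H$, and the following axioms.
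\begin{enumerate}
\item[(G1)] $K\models T_{\mathrm{fus}}$, and $G$ satisfies (T2).
\item[(G2)] $X^{(j)}$ is an $(\F_{p^j},+)$-torsor over $K^3$. For $u\in I_{j,\mu,f}$, the
map $\alpha_u:X^{(j)}_u\to G$ sends $X^{(j)}_{u,v,x}$ to $G_{v,f(x)}$ and satisfies
$\alpha_u(z+a)=\alpha_u(z)+\mu(a)$.
\item[(G3)] $Q$ is a $(K,+)$-torsor over $K^4$. The map $\beta_j:X^{(j)}\to Q_{c_j}$ is
$\F_{p^j}$-equivariant and commutes with the projections to $K^3$.
\item[(G4)] $H$ is an abelian group of exponent $p$, with an exact sequence
$$0\longrightarrow K^L\longrightarrow H\overset{\pi}{\longrightarrow}K\longrightarrow0.$$
For $w\in K^4$ and $\ov h\in H^L$ with $\pi(h_i)=g_i(w)$ for all $i$, an element
$\omega(w,\ov h)\in Q_w$ is given. If $b_i=(b_{i1},\ldots,b_{iL})\in K^L$, then
\begin{equation}\label{Eq:Omega}
\omega(w,h_1+b_1,\ldots,h_L+b_L)=\omega(w,\ov h)+\sum_{i=1}^La_i(w)b_{ii}.
\end{equation}
\end{enumerate}

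\begin{Lem}\label{L:Tgp}
The theory $T_{\mathrm{gp}}$ is consistent, complete and uncountably categorical. It is
bi-interpretable without parameters with the structure it induces on $H$.
\end{Lem}

\begin{proof}
A model is built fibre by fibre, as in Lemma \ref{L:Tn}, with $H=K^L\times K$. Since
$T_{\mathrm{fus}}$ is uncountably categorical, categoricity and completeness follow once
we extend any isomorphism $\sigma:K\to K'$ between the $T_{\mathrm{fus}}$-parts of two
models.

We extend $\sigma$ to $G$ as before. On a fibre of $X^{(j)}$ or $Q$, it suffices to
choose the image of one point $z$ and to put $\sigma(z+a)=\sigma z+\sigma a$. For a fibre
of $X^{(j)}_u$ with $u\in I_{j,\mu,f}$, we choose it so that
$\alpha'_u(\sigma z)=\sigma\alpha_u(z)$. This is possible as $\mu\neq0$. For a fibre of
$Q_{c_j}$, the choice is dictated by $\beta_j$. Elsewhere it is arbitrary.

Choose a group isomorphism $\sigma_0:H\to H'$ inducing $\sigma$ on $K^L$ and on $K$.
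Define $\gamma:K^4\to K$ by
$$\sigma(\omega(w,\ov h))=\omega'(\sigma w,\sigma_0\ov h)+\sigma(\gamma(w)).$$
By \eqref{Eq:Omega}, this does not depend on $\ov h$. Lemma \ref{L:Super}, applied to
$\gamma$, gives an additive map $\Lambda=(\lambda_1,\ldots,\lambda_L):K\to K^L$. Put
$\sigma(h)=\sigma_0(h+\Lambda(\pi h))$ for $h\in H$. This is again an isomorphism of
extensions, and by \eqref{Eq:Omega},
$$\omega'(\sigma w,\sigma\ov h)=\omega'(\sigma w,\sigma_0\ov h)+
\sigma\Bigl(\sum_ia_i(w)\lambda_i(g_i(w))\Bigr)=\sigma(\omega(w,\ov h)).$$
So $\sigma$ is an isomorphism of models.

For the last assertion, we check that every sort is the image of a
$\emptyset$-definable subset of a power of $H$ under a $\emptyset$-definable map. For $K$
this is clear. By Lemma \ref{L:Super} the $a_i$ have no common zero, so $\omega$ maps onto
$Q$. The sorts $X^{(j)}$ embed in $Q$. Finally, $\alpha_u$ maps onto $G$ if
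$u\in I_{j,\mu,f}$ with $f(x)=x$.
\end{proof}

\begin{Thm}\label{T:Group}
With the structure induced by $T_{\mathrm{gp}}$, the group $H$ is an uncountably
categorical abelian group of exponent $p$ in a countable language. It is not
interpretable in any almost strongly minimal theory.
\end{Thm}

\begin{proof}
By Lemma \ref{L:Tgp}, it remains to show that $T_{\mathrm{gp}}$ has no such
interpretation. Suppose it has one, and work in $\CC$ as in Section \ref{S:Fields}. We
may assume that $\CC=\acl(MD)$, where $D$ is an $M$-definable strongly minimal set.

Take $a\in K\setminus M$ and $d_1,\ldots,d_l\in D$ with $a\in\acl(Md_1\ldots d_l)$ and $l$
minimal. Then $d_l$ is generic in $D$ over $Md_1\ldots d_{l-1}$, and by symmetry of forking
it is algebraic over this set together with $a$. All generic points of $D$ over this set
are conjugate. So, after enlarging $M$, we have $D\subseteq\acl(MK)$ and hence
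$\CC=\acl(MK)$.

Thus $Q$ is covered by the $M$-definable sets
$$\{y\mid\exists\ov x\in K^m\,(\varphi(y,\ov x)\wedge\exists^{\leq e}y'\,\varphi(y',\ov x))\},$$
where $\varphi$ is a formula over $M$ and $m,e\geq1$. By compactness, there is $e$ such
that every element of $Q$ has at most $e$ conjugates over $MK$. Through the embeddings
$\beta_j$, the same bound holds in every $X^{(j)}$.

Choose $j$ with $p^j>e$, a point $w\in K^3$ generic over $M$, and $z\in X^{(j)}_w$. The
conjugates of $z$ over $MK$ form a set $z+A$, where $A$ is a subgroup of $\F_{p^j}$. As
$|A|\leq e$, there is a non-zero additive map $\mu:\F_{p^j}\to\F_p$ vanishing on $A$. The
image of $z$ in $X=X^{(j)}/\ker\mu$ then lies in $\dcl(MK)$. But for $u\in I_{j,\mu,f}$ the
map $\alpha_u$ factors through $X$, so $(G,X)$ is an Abel system. This contradicts
Proposition \ref{P:Abel}.
\end{proof}

All our examples use infinitely many symbols, and they depend on groups of finite
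exponent whose connectedness is not definable in families.

\begin{Pb}
Is every uncountably categorical theory in a finite language interpretable in a strongly
minimal theory? Does this hold for every countable uncountably categorical theory which
interprets no infinite group of finite exponent?
\end{Pb}

\end{document}
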